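\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\X}{{\cal X}}
\newcommand{\K}{{\cal K}}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Simulation of entangled Coulomb dynamics via random collections of classical swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical algorithm is constructed which approximates in norm the whole wave function of $k$ charged particles on the three-dimensional torus, with Coulomb coupling of order $1/k$. The state at time $T$ is obtained within $\e$ as a sum of $e^{O(1+T)}\e^{-2}$ product states. This number depends neither on $k$ nor on the spatial resolution. At a given resolution the cost is linear in $k$. For the Coulomb potential without any cutoff the accuracy reaches $k^{-1/4}$, up to powers of $T$ and $\log k$, and the cost is polynomial in $k$ for $T\le A\log k$ with any constant $A$. No stability of the mean-field motion is assumed. The main tool is a trace norm estimate for the pairs which the Coulomb field creates during a finite time step. Exponential growth of the number of product states with $T$ is shown to be unavoidable.
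\end{abstract}

\section{Introduction}

The wave function of $k$ particles depends on $3k$ coordinates, and a table of its values is out of reach already for small $k$. A product of $k$ one-particle functions is easy to store, but it carries no entanglement. It is therefore natural to ask how many such products are needed to follow a real evolution, and whether a classical computer can find them.

Ozhigov \cite{Oz} proposed to represent every particle by its own swarm of classical samples, and to let the swarms interact through a common Coulomb field at a cost linear in $k$. His scheme is restricted to product states and to states of Schmidt type, and it comes without an estimate of the distance to the true wave function.

The closest earlier result with such an estimate is due to Carusotto, Castin and Dalibard \cite{CCD}. They represent the exact state of $k$ bosons as an average of product states driven by white noise. For a positive definite pair potential $U$ they bound the mean square error of one sample by $\exp(2kU(0)T)$, and they show that their noise minimizes the instantaneous growth of the error among the schemes they consider. If the coupling is of order $1/k$ and the Coulomb potential is cut off at momentum $P$, the bound is $e^{O(PT)}$. It is lost when the cutoff is removed.

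A second line of work, beginning with Hepp \cite{He}, expands the state around one solution of the Hartree equation. It gives norm approximations by Bogoliubov dynamics, including the Coulomb case \cite{GMM,LNS,MPP}, corrections of higher order \cite{GV,BPPS}, and recently a numerical method for bounded potentials \cite{LLP}. For general data the error bounds grow at least exponentially with $T$.\footnote{A norm approximation for bosons with linear growth of the error has recently been obtained in \cite{BBM}. For bounded all-to-all spin Hamiltonians, including disordered models not treated here, the cluster expansion of \cite{LTC} gives local observables in polynomial time when $T$ and the accuracy are constant.} When the Hartree motion is unstable, a description by a single condensate is not expected to survive beyond the Ehrenfest time, which is of order $\log k$.

In this work we replace $e^{O(PT)}$ by $e^{O(1+T)}$, and then remove the cutoff. We keep from \cite{CCD} the idea of averaging over product states, each of which follows its own mean field. We use Hepp's expansion only on steps of fixed length, and we separate the pairs by an exponential, in the spirit of \cite{GMM}. The new ingredient is that the pairs created during a whole step have a small trace norm, uniformly in $P$, although the trace norm of their instantaneous source can be of order $P$. The estimate needs only a bound on the energy, so the step can be repeated past the Ehrenfest time. To our knowledge, no polynomial algorithm was known for the Coulomb wave function on this time scale.

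\section{General features of the model: input, output and accuracy}

The particles move on the torus $(\mathbb R/2\pi\mathbb Z)^3$, whose measure is normalized to one. They have charges $q_j=\pm1$, and
\begin{equation}
H=-\sum_{j=1}^k\Delta_j+\frac{\lambda}{k}\sum_{i<j}q_iq_jV(x_i-x_j),\qquad
V(x)=\sum_{p\in\mathbb Z^3\setminus0}\frac{e^{ip\cdot x}}{|p|^2}.
\label{H}
\end{equation}
The real constant $\lambda$ may have either sign. The initial state is $\Psi_0=\f_1\otimes\dots\otimes\f_k$ with $\|\f_j\|=1$. The functions $\f_j$ may all be different. If they coincide, and the charges do too, we have a condensate of bosons.

A resolution is a pair of numbers $P,R\ge1$. Let $V_P$ be the part of $V$ with $|p|\le P$. Let $\pi$ be the projector on the $M$ plane waves with momenta $|\xi|\le R$, and put $\Pi=\pi^{\otimes k}$. We denote by $\tilde H$ the operator (\ref{H}) with $V_P$ in place of $V$, compressed to the range of $\Pi$.

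For $T\ge0$ and $0<\e<1$ put $L=1+T+\log(1/\e)$. Throughout, $C$ stands for constants which depend only on $\lambda$ and on the number $E$ below.

\medskip\noindent
{\bf Theorem 1.} {\it Let $\pi\f_j=\f_j$, $\ k^{-1}\sum_j\|\nabla\f_j\|^2\le E$ and $k\ge CP^2L^3$. A randomized classical algorithm produces
\begin{equation}
\hat\Psi=\sum_{a=1}^N u^a_1\otimes\dots\otimes u^a_k,\qquad N\le e^{C(1+T)}\e^{-2},
\label{out}
\end{equation}
such that $\E\|\hat\Psi-e^{-iT\tilde H}\Psi_0\|\le\e$. It uses $O(kM^2)+{\rm poly}(M,L,\log k)$ arithmetic operations per term.}

\medskip\noindent
{\bf Theorem 2.} {\it Let $\|\f_j\|_{H^4}\le E$ for all $j$, and $k\ge CL^{19}\e^{-4}$. A randomized classical algorithm produces a sum (\ref{out}) such that $\E\|\hat\Psi-e^{-iTH}\Psi_0\|\le\e$. It uses ${\rm poly}(k)$ operations per term.}

\medskip\noindent
{\bf Theorem 3.} {\it Let $\lambda=-1$, $q_j=1$ and $\f_j=1$. For each $T$ and all sufficiently large even $k$, a sum of product vectors within distance $1/2$ of $e^{-iTH}\Psi_0$ has at least $\frac12(e^T/4)^6$ terms.}

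\medskip
The output (\ref{out}) is enough to display the evolution. The expectation in $\hat\Psi$ of any product of one-particle observables reduces to $N^2k$ one-particle matrix elements. Hence we can draw the cells occupied by all $k$ particles, one after another, from their conditional probabilities. The resulting law differs from the Born distribution by at most twice the norm error, in total variation.

Theorem 1 is proved in Sections 3--5, Theorem 3 in Section 5, and Theorem 2 in Section 6.

\section{Swarm model of the mean-field dynamics}

A configuration is a list $u=(u_1,\dots,u_k)$ of functions from the range of $\pi$. These lists form a Hilbert space $\X$ with scalar product $\la u,w\ra=k^{-1}\sum_j\la u_j,w_j\ra$, linear in $w$. The inequality of arithmetic and geometric means gives
\begin{equation}
F(u):=u_1\otimes\dots\otimes u_k,\qquad \|F(u)\|\le\|u\|^k .
\label{F}
\end{equation}
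Define $(hu)_j=-\Delta u_j$, $\ (A_pu)_j=q_j\pi e^{ip\cdot x}u_j$ and $v_p=\lambda|p|^{-2}$. Then $A_p^*=A_{-p}$. Until the end of the proof of Theorem 1, sums over $p$ run over $0<|p|\le P$, so that $\sum_p|v_p|\le CP$. Since $F$ is linear in each $u_j$, its second derivative contains only pairs of different particles. Therefore
\begin{equation}
\tilde HF(u)=F'(u)[hu]+\frac1{2k}\sum_pv_pF''(u)[A_pu,A_{-p}u].
\label{HF}
\end{equation}

We use two more Hilbert norms,
$$
\|u\|_1^2=\|u\|^2+\la u,hu\ra,\qquad \|u\|_*^2=\|u\|^2+P^{-2}\la u,hu\ra .
$$
They satisfy $\|u\|\le\|u\|_*\le\|u\|_1\le P\|u\|_*$ and $\|A_pu\|_*\le2\|u\|_*$. An operator bounded by $C$ in both $\|\cdot\|$ and $\|\cdot\|_1$ is bounded by $C$ in $\|\cdot\|_*$.

Put $Q(a,b)=\sum_pv_p\la a,A_{-p}b\ra A_p$. We need the following estimates:
\begin{gather}
\sum_p|v_p|\,|\la a,A_pb\ra|^2\le C\|a\|\,\|a\|_1\|b\|^2,\label{c1}\\
\|Q(a,b)w\|\le C\|a\|_1\|b\|_1\|w\|,\qquad
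\|Q(a,b)w\|_1\le C\|a\|_1\|b\|_1\|w\|_1.\label{c2}
\end{gather}
To prove them, note that the numbers $\la a,A_{-p}b\ra$ are the Fourier coefficients of $\sigma=k^{-1}\sum_jq_j\bar a_jb_j$. We have $|\sigma|\le|a||b|$, where $|a|^2=k^{-1}\sum_j|a_j|^2$. The Minkowski and Sobolev inequalities give $\||a|\|_{L^6}\le C\|a\|_1$. The left side of (\ref{c1}) is thus at most
$$
C\|\sigma\|_{H^{-1}}^2\le C\|\sigma\|_{L^{6/5}}^2\le C\||a|\|_{L^3}^2\|b\|^2\le C\|a\|\|a\|_1\|b\|^2 .
$$
Up to the charges and $\pi$, the operator $Q(a,b)$ multiplies by a function whose $H^2$ norm is at most $C\|\sigma\|_{L^2}\le C\|a\|_1\|b\|_1$. In three dimensions such a multiplication is bounded on $L^2$ and on $H^1$. This proves (\ref{c2}).

The mean-field motion of a unit vector $\f\in\X$ is given by the Hartree equation
\begin{equation}
i\dot\f=(h+\Phi)\f,\qquad \Phi=Q(\f,\f).
\label{hart}
\end{equation}
It conserves the norm and the energy
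$$
{\cal E}(\f)=\la\f,h\f\ra+\mu,\qquad \mu=\tfrac12\sum_pv_p|\rho_p|^2,\qquad \rho_p=\la\f,A_p\f\ra .
$$
Let ${\cal O}$ be the set of unit vectors whose energy exceeds that of the initial list by at most $1$. By (\ref{c1}), $|\mu|\le C\|\f\|_1$ for unit vectors, so $\|\f\|_1\le C$ on ${\cal O}$. By (\ref{c2}), ${\cal E}$ is Lipschitz on bounded sets of $\|\cdot\|_1$, uniformly in $P,R,k$.

For $\f\in{\cal O}$ put
$$
Dw=\Phi w+Q(\f,w)\f,\qquad \beta(w,w')=\sum_pv_p\la\f,A_pw\ra\la\f,A_{-p}w'\ra .
$$
By (\ref{c2}), $D$ is bounded in $\|\cdot\|_1$ and $\Phi$ in $\|\cdot\|$. By (\ref{c1}) and the Cauchy--Schwarz inequality, the forms $\beta(w,w')$ and $\la w',Q(\f,w)\f\ra$ are at most $C\|w\|\|w'\|$ in modulus. Hence
\begin{equation}
\|Dw\|_*\le C\|w\|_*,\qquad |\beta(w,w')|\le C\|w\|_*\|w'\|_* .
\label{Db}
\end{equation}

\section{Representation of many-body wave functions by random swarms}

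We first construct one time step. Up to Section 4.4, $\f=\f(t)$ is a solution of (\ref{hart}) in ${\cal O}$.

\subsection{Representation of excitations around the mean field}

For $y\in\X$ put
$$
f_t(y)=e^{i\theta(t)-\sqrt k\la\f,y\ra}F(\f+y/\sqrt k),\qquad \dot\theta=k\mu,\quad\theta(0)=0 .
$$
This is an entire function of $y$. We have $\|\f+y/\sqrt k\|^2=1+(2\sqrt k\,{\rm Re}\la\f,y\ra+\|y\|^2)/k$. So (\ref{F}) and $1+s\le e^s$ give
\begin{equation}
f_t(y)=c\,F(u),\qquad \|u\|=1,\quad |c|\le e^{\|y\|^2/2},
\label{gauss}
\end{equation}
where $u$ is the normalization of $\f+y/\sqrt k$ whenever this vector is nonzero.

Let $\partial_w$ be the derivative in $y$ along $w$, and put
$$
s_p=\partial_{A_p\f}+\la\f,A_py\ra,\qquad n_p=\partial_{A_py}.
$$
Colons will mean that all coefficients depending on $y$ are placed to the left of the derivatives. When the exponential factor of $f_t$ is included, $F'[w]$ becomes $\sqrt k(\partial_w+\sqrt k\la\f,w\ra)f_t$. Thus (\ref{HF}) and (\ref{hart}) read
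\begin{align*}
\tilde Hf_t=\Big(&k\la\f,h\f\ra+\sqrt k\big(\partial_{h\f}+\la\f,hy\ra\big)+\partial_{hy}\\
&+\frac1{2k}\sum_pv_p:\!(k\rho_p+\sqrt ks_p+n_p)(k\rho_{-p}+\sqrt ks_{-p}+n_{-p})\!:\Big)f_t,\\
i\partial_tf_t=\Big(&k\la\f,h\f\ra+k\mu+\sqrt k\big(\partial_{(h+\Phi)\f}+\la\f,(h+\Phi)y\ra\big)\Big)f_t .
\end{align*}
The terms of orders $k$ and $\sqrt k$ cancel, and we obtain the exact identity
\begin{equation}
(\tilde H-i\partial_t)f_t=\Big(\partial_{(h+\Phi)y}+\frac12\sum_pv_p:\!\Big(s_p+\frac{n_p}{\sqrt k}\Big)\Big(s_{-p}+\frac{n_{-p}}{\sqrt k}\Big)\!:\Big)f_t .
\label{pde}
\end{equation}

We describe excitations by the symmetric algebra of $\X$, that is, by linear combinations of commutative products $w_1\cdots w_n$ of vectors. Such an element determines a $k$-particle vector by the linear rule
$$
[w_1\cdots w_n]_t=\partial_{w_1}\cdots\partial_{w_n}f_t(0).
$$
Let $\G(A)$ be the derivation of this algebra which extends an operator $A$ on $\X$. Let ${\bf a}_p$ be the derivation with ${\bf a}_pw=\la\f,A_pw\ra$. By the Leibniz rule, the operations $\partial_w$, $\partial_{Ay}$ and $\la\f,A_py\ra$ on $f_t$ correspond to multiplication by $w$, to $\G(A)$ and to ${\bf a}_p$. So (\ref{pde}) becomes
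\begin{equation}
(\tilde H-i\partial_t)[\chi(t)]_t=\big[(\G(h)+K+\G(D)+{\bf B}+{\bf R})\chi-i\dot\chi\big]_t ,
\label{alg}
\end{equation}
where
\begin{align*}
K&=\frac12\sum_pv_p(A_p\f)(A_{-p}\f),\qquad {\bf B}=\frac12\sum_pv_p{\bf a}_p{\bf a}_{-p},\\
{\bf R}&=\frac1{\sqrt k}\sum_pv_p\big((A_p\f)\G(A_{-p})+\G(A_{-p}){\bf a}_p\big)
+\frac1{2k}\sum_pv_p\big(\G(A_p)\G(A_{-p})-\G(A_pA_{-p})\big).
\end{align*}
The element $K$ acts by multiplication and creates a pair. The operator ${\bf B}$ deletes a pair $w_i,w_j$ with amplitude $\beta(w_i,w_j)$.

\subsection{Representation of the Coulomb field by pairs}

For an element of degree two, or a tensor in $\X\otimes\X$, let $|Z|$ be the infimum of $\sum\|z\|_*\|z'\|_*$ over its decompositions into products of two vectors $z,z'$. This is a trace norm, and a singular value decomposition attains the infimum.

The direct estimate gives only $|K|\le CP$. We therefore integrate the source before estimating it. Define $Z(t)$ by
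\begin{equation}
i\dot Z=\G(h)Z+K,\qquad Z(0)=0 .
\label{Z}
\end{equation}
The central estimate of this paper is
\begin{equation}
|Z(t)|\le Ct^{1/6},\qquad 0\le t\le1,
\label{key}
\end{equation}
uniformly in $P$, $R$ and $k$.

We begin with free motion. Introduce the Fourier multipliers $\alpha_p(\xi)=2p\cdot(p+\xi)$ and $\gamma_p(\xi)=2p\cdot\xi$, and put
$$
I_p(a,b)=\int_0^te^{is\alpha_p}a\otimes e^{-is\gamma_p}b\;ds .
$$
A computation on plane waves shows that
\begin{equation}
\int_0^t(e^{ish}A_pe^{-ish}a)\otimes(e^{ish}A_{-p}e^{-ish}b)\,ds=(A_p\otimes A_{-p})I_p(a,b).
\label{I}
\end{equation}
Exchanging the two factors turns $I_p(a,b)$ into $I_{-p}(b,a)$. We shall prove that
\begin{equation}
\sum_p|v_p|\,|I_p(a,b)|\le Ct^{1/6}\|a\|_1\|b\|_1 .
\label{free}
\end{equation}

Assume $\|a\|_1=\|b\|_1=1$, and consider a shell $\Lambda\le|p|<2\Lambda$, where $\Lambda\le P$ is a power of two. The bound $|I_p(a,b)|\le t\|a\|_*\|b\|_*$ shows that the shell contributes at most $Ct\Lambda$. We claim that it also contributes at most $C\Lambda^{-1/5}$. Put $r=\Lambda^{3/5}$. We may assume $r\le\Lambda/128$, since the remaining $\Lambda$ are bounded by an absolute constant.

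Let $a_{>s}$ and $a_{\le s}$ be the parts of $a$ with momenta $|\xi|>s$ and $|\xi|\le s$. For $s\le P$ we have $\|a_{>s}\|_*\le\sqrt2/s$. Write
$$
I_p(a,b)=I_p(a_{>r},b_{>r})+I_p(a,b_{\le r})+I_p(a_{\le r},b_{>r}).
$$
The first term contributes at most $C\Lambda r^{-2}=C\Lambda^{-1/5}$. After exchanging the factors, the third term has the same form as the second. So it suffices to treat $I_p(a,b_{\le r})$.

On the Fourier support of $b_{\le r}$ we have $|\gamma_p|\le\Omega:=4\Lambda r$. Let $a^p$ be the resonant part of $a$, on which $|\alpha_p|<2\Omega$. For the rest of $a$ the time integral multiplies by
$$
\frac{e^{it(\alpha-\gamma)}-1}{i(\alpha-\gamma)}=-i\big(e^{it\alpha}e^{-it\gamma}-1\big)\sum_{n\ge0}\frac{\gamma^n}{\alpha^{n+1}},
$$
where $\alpha=\alpha_p$ acts on the first factor and $\gamma=\gamma_p$ on the second. Each term is a product of two one-particle multipliers. Hence $|I_p(a-a^p,b_{\le r})|\le2/\Omega$, and these terms contribute at most $C/r$.

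It remains to count the resonances. Suppose that $|p\cdot(p+\xi)|<4\Lambda r$. Then $|\xi|\ge\Lambda-4r>\Lambda/2$, and
$$
|p+\xi/2|^2=p\cdot(p+\xi)+|\xi|^2/4\ge\Lambda^2/32 .
$$
So some coordinate of $p+\xi/2$ has modulus at least $\Lambda/10$. Fix $\xi$, the index and the sign of this coordinate, and the other two coordinates of $p$. Then $p\cdot(p+\xi)$ is monotone in the remaining integer coordinate, with steps at least $\Lambda/5$. At most $40r+1$ values of that coordinate are resonant. Thus every $\xi$ is resonant for at most $C\Lambda^2r$ vectors $p$ of the shell, and
$$
\sum_{p\ {\rm in\ the\ shell}}\|a^p\|_*^2\le C\Lambda^2r\,\|a_{>\Lambda/2}\|_*^2\le Cr .
$$
By the Cauchy--Schwarz inequality, the resonant terms contribute at most $C\Lambda^{-2}\Lambda^{3/2}r^{1/2}=C\Lambda^{-1/5}$. This proves the claim. Summing $\min(t\Lambda,\Lambda^{-1/5})$ over the powers of two gives (\ref{free}).

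For the Hartree motion, Duhamel's formula gives
$$
\f(s)=\int_{[0,s]}e^{-i(s-s')h}\,d\nu(s'),\qquad d\nu=\f(0)\,\delta_0-i\Phi\f(s')\,ds' .
$$
By (\ref{c2}), the total variation of $\nu$ on $[0,1]$ in the norm $\|\cdot\|_1$ is at most $C$. Insert this formula for both factors of $K$ in $Z(t)=-i\int_0^te^{-i(t-s)\G(h)}K(s)\,ds$. For fixed source times $s_1,s_2$ we obtain free expressions (\ref{I}) on the interval $[\max(s_1,s_2),t]$. The free flow preserves all our norms, and $\|A_p\|_*\le2$. Integrating (\ref{free}) over $s_1$ and $s_2$ proves (\ref{key}).

\subsection{Transformation of excitations to product states}

We look for $\chi$ in the form $e^Z\eta$. By (\ref{Z}) the source $K$ drops out of (\ref{alg}):
\begin{equation}
(\tilde H-i\partial_t)[e^Z\eta]_t=\big[e^Z(\G(h)\eta+{\bf W}\eta-i\dot\eta)\big]_t ,
\label{W}
\end{equation}
where ${\bf W}=e^{-Z}(\G(D)+{\bf B}+{\bf R})e^Z$. The convergence of the series is checked below.

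Conjugation by $e^Z$ replaces a derivation $\delta$ by $\delta+(\delta Z)$, where $(\delta Z)$ acts by multiplication. Consequently
$$
{\bf W}=\G(D)+(\G(D)Z)+{\bf B}+({\bf B}Z)+\G(Y)+\tfrac12(\G(Y)Z)+{\bf R}' .
$$
Here ${\bf R}'$ is ${\bf R}$ with every derivation so replaced, and for $Z=\sum zz'$ we put
$$
Yw=\sum\big(\beta(z,w)z'+\beta(z',w)z\big).
$$
By (\ref{Db}), $\|Y\|_*\le C|Z|$ and $|{\bf B}Z|\le C|Z|$.

We now realize these operators by random rules. A {\it word} of length $n$ is an element $\omega=w_1\cdots w_n/\sqrt{n!}$ with all $\|w_i\|_*\le1$. We say that an operator ${\bf T}$ has {\it size} $s(n)$ if, for every such $\omega$, we can draw a number $c$ and a word $\omega'$ with
$$
\E\,c\,\omega'={\bf T}\omega,\qquad |c|\le s(n).
$$
Sizes add under sums: choose a summand with probability proportional to its size. They multiply under composition, with the intermediate length taken into account. The elementary rules are the following.
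\begin{itemize}
\item Multiplication by $w$ appends a letter. Its size is $\|w\|_*\sqrt{n+1}$.
\item Multiplication by an element $Z'$ of degree two appends a pair, drawn from its singular value decomposition. Its size is $|Z'|(n+2)$.
\item $\G(A)$ changes a uniformly chosen letter. Its size is $n\|A\|_*$.
\item ${\bf a}_p$ deletes a uniformly chosen letter. Its size is $\sqrt n$.
\item ${\bf B}$ deletes a uniformly chosen pair. By (\ref{Db}) its size is $Cn$.
\end{itemize}
We also have $|\G(A)Z|\le2\|A\|_*|Z|$ and $\|{\bf a}_pZ\|_*\le2|Z|$. So for $t\le1$ the operator ${\bf W}$ lengthens a word by at most four letters, and its size is
\begin{equation}
C\Big(n+1+\frac{P(n+1)^{3/2}}{\sqrt k}+\frac{P(n+1)^2}{k}\Big)\le C_1(n+1)\quad\hbox{if }P^2(n+1)\le k .
\label{size}
\end{equation}
Since $(n+2l)!/n!=\binom{n+2l}{n}(2l)!\le2^{n+2l}4^l\,l!^2$, multiplication by $Z^l/l!$ has size $2^{n/2}(4|Z|)^l$.

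Finally, a word can be turned into one product state. For $n\ge1$ take independent numbers $\zeta_i$, uniform on the unit circle, and put $y=n^{-1/2}\sum_i\zeta_iw_i$. Cauchy's formula gives
$$
[\omega]_t=(n^n/n!)^{1/2}\;\E\,\bar\zeta_1\cdots\bar\zeta_nf_t(y),\qquad \|y\|_*\le\sqrt n .
$$
For $n=0$ take $y=0$. By (\ref{gauss}) and $n^n/n!\le e^n$, the vector $[\omega]_t$ is the mean of $cF(u)$ with $\|u\|=1$ and $|c|\le e^n$.

By (\ref{key}) we can choose $\tau_0\in(0,1]$, depending only on $\lambda$ and $E$, so that
$$
16e^4C_1\tau_0\le\tfrac12,\qquad 4e^2|Z(t)|\le\tfrac12\quad(t\le\tau_0).
$$
For fixed $\eta$ the terms of $\sum_l[Z^l\eta]_t/l!$ then decrease geometrically. Differentiation in $t$ introduces only factors polynomial in $l$, which justifies (\ref{W}).

Let $\tau\le\tau_0$, and let $m_0\ge1$ be an integer with $k\ge24P^2m_0$. Define $\eta_0=1$ and
$$
\eta_m(t)=-i\int_0^te^{-i(t-s)\G(h)}{\bf W}(s)\eta_{m-1}(s)\,ds .
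$$
The free flow maps words to words. Draw the $m$ ordered times uniformly and apply (\ref{size}). The $j$-th factor ${\bf W}$ has size at most $4C_1j$, and the times fill a volume $t^m/m!$. So for $m\le m_0$, $\eta_m(t)$ is the mean of $c\,\omega$, where $|c|\le(4C_1t)^m$ and $\omega$ has length at most $4m$. Hence $[Z^l\eta_m]_\tau/l!$ is the mean of $cF(u)$ with
\begin{equation}
|c|\le(4C_1\tau)^m\,4^m(4|Z|)^l\,e^{4m+2l}\le2^{-m-l}.
\label{lm}
\end{equation}

Take $\eta=\sum_{m<m_0}\eta_m$. Then $[e^Z\eta]_0=F(\f(0))$, and the right side of (\ref{W}) equals $[e^Z{\bf W}\eta_{m_0-1}]_t$. The element ${\bf W}\eta_{m_0-1}$ is a mean of words of length at most $4m_0$, with weights at most $m_0(4C_1)^{m_0}t^{m_0-1}$. The integral of this weight over $[0,\tau]$ is $(4C_1\tau)^{m_0}$. The unitarity of $e^{-it\tilde H}$ and the computation (\ref{lm}) therefore give
$$
\big\|[e^Z\eta]_\tau-e^{-i\tau\tilde H}F(\f(0))\big\|\le2\cdot2^{-m_0}.
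$$
Omitting the powers $Z^l$ with $l\ge m_0$ costs at most $4\cdot2^{-m_0}$ more.

The rule for one step is now as follows. Draw $l,m\ge0$ with probability $2^{-l-m-2}$. If $\max(l,m)\ge m_0$, return $c=0$ and $u=\f(\tau)$. Otherwise draw $c$ and $u$ as in (\ref{lm}), and multiply $c$ by $2^{l+m+2}$. The last word has length at most $6m_0$, so $\|y/\sqrt k\|_1\le P\sqrt{6m_0/k}\le1/2$. Using the Lipschitz property of ${\cal E}$, we obtain
\begin{equation}
\begin{gathered}
|c|\le4,\qquad\|u\|=1,\qquad |{\cal E}(u)-{\cal E}(\f(0))|\le CP\sqrt{m_0/k},\\
\big\|\E\,cF(u)-e^{-i\tau\tilde H}F(\f(0))\big\|\le6\cdot2^{-m_0}.
\end{gathered}
\label{step}
\end{equation}

\subsection{Representation of entangled states for long times}

Divide $[0,T]$ into $J=\lfloor T/\tau_0\rfloor+1$ equal steps, and take $m_0=\lceil2J+\log_2(4/\e)\rceil\le CL$. Start each step from the vector $u$ returned by the previous one, and multiply the weights $c$. We call such a sequence a history.

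The total change of energy along a history is at most
$$
CJP\sqrt{m_0/k}\le C\sqrt{P^2L^3/k}\le1,
$$
provided the constant in the hypothesis of Theorem 1 is large enough. By induction, every history stays in ${\cal O}$, and (\ref{step}) applies at all steps with the same constants. Different histories may move far apart. We never compare them, and this is why no stability assumption is needed.

A history ends with a product vector $\Theta$ such that $\|\Theta\|\le4^J$. Conditioning on the preceding steps and using unitarity, we find
$$
\|\E\,\Theta-e^{-iT\tilde H}\Psi_0\|\le\sum_{j<J}4^j\cdot6\cdot2^{-m_0}\le\e/2 .
$$
The average of $N=\lceil4\cdot16^J\e^{-2}\rceil$ independent histories differs from $\E\,\Theta$ by at most $\e/2$ in root mean square. This proves the error bound and the bound on $N$ in Theorem 1.

The result can also be written with grained amplitudes, as in \cite{Oz}. At the end of a history, round the real and imaginary parts of all Fourier coefficients of $u$ to adjacent multiples of $(kM)^{-1/2}$, independently and without bias. Each $u_j$ becomes a finite swarm of samples of the four types $\pm1,\pm i$, which carry momenta. The mean of $F(u)$ is unchanged, by multilinearity. Each $\|u_j\|^2$ grows in the mean by at most $1/(2k)$, so $\E\|F(u)\|^2\le(1+1/(2k))^k\le\sqrt e$. Thus only the constant in $N$ changes.

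\section{Complexity of the simulation and the growth of entanglement}

The operators $h$ and $A_p$ act by the same matrix on all particles of the same charge. So every vector met in a history has the form $(G_{q_j}\f_j)_j$, where $\f_j$ are the initial functions and $G_\pm$ are two $M\times M$ matrices. These vectors form a subspace of dimension at most $2M^2$. For each charge, a QR factorization of the matrix of initial functions gives coordinates in which the scalar product of $\X$ is the Hilbert--Schmidt product. This costs $O(kM^2)$ operations, and so does writing out the final $k$ functions.

Between these two moments a history consists of $O(L)$ steps, each of which has:
\begin{itemize}
\item the solution of the equations (\ref{hart}) and (\ref{Z}) and of the equation for $\theta$;
\item $O(L)$ random changes of a word, each using sums over the $O(M)$ nonzero operators $A_p$ and singular value decompositions of order at most $2M^2$;
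\item the formation of the new vector $u$.
\end{itemize}
The differential equations are polynomial, and their solutions are bounded. Taylor steps of length $1/{\rm poly}(M)$ give $d$ digits in ${\rm poly}(M,d)$ operations.

The mean of one step does not depend on which singular value decompositions are chosen. It is a finite sum of integrals of products of $O(m_0)$ entries of $\f$ and $Z$ with derivatives of $f_\tau$. Errors of size $\delta$ in these data, or in the random times and phases, change it by at most $(kM)^{O(m_0)}\delta$. Hence $O(L\log(kM))$ digits suffice, after halving $\e$. This completes the proof of Theorem 1.

We now prove Theorem 3, using the Bogoliubov limit as in \cite{LNS}. The state is symmetric. Deleting the particles of momentum zero identifies it with a vector of the Fock space over the modes $p\ne0$, and the initial state with the vacuum. We extend $H$ by zero to the sectors with more than $k$ excitations.

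Let ${\cal D}$ be the span of the occupation number vectors. On ${\cal D}$, the terms of the interaction with two zero-mode operators have a limit as $k\to\infty$. The other terms are $O(k^{-1/2})$, because $\sum_{p\ne0}v_p^2<\infty$. Thus $H$ converges on ${\cal D}$ to
$$
\mathbb H=\sum_{p\ne0}(|p|^2+v_p)a_p^\dagger a_p+\frac12\sum_{p\ne0}v_p(a_p^\dagger a_{-p}^\dagger+a_pa_{-p}),\qquad v_p=-|p|^{-2}.
$$

This operator is essentially self-adjoint on ${\cal D}$. Indeed, its first part is diagonal, and its second part is bounded by $C(n+2)$ on the sector with $n$ excitations. If $\mathbb H^*\psi=\pm i\psi$, take the imaginary part of the scalar product with $\psi_0+\dots+\psi_n$. This gives
$$
\sum_{m\le n}\|\psi_m\|^2\le C(n+2)\sum_{|m-n|\le2}\|\psi_m\|^2 .
$$
Dividing by $n+2$ and summing over $n$ forces $\psi=0$. Convergence on a core implies strong convergence of the unitary groups \cite[Theorems VIII.21, VIII.25]{RS}. So our state tends in norm to $e^{-iT\mathbb H}|0\ra$.

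Divide the particles into two equal halves. On occupation number vectors this division is given by square roots of hypergeometric probabilities, which tend to binomial ones. Hence it converges strongly to the isometry $a_p^\dagger\mapsto(b_p^\dagger+c_p^\dagger)/\sqrt2$.

For $|p|=1$ we have $|p|^2+v_p=0$. In the cosine and sine basis these six modes decouple from all others and from each other, and each has the Hamiltonian $-\frac12(a^{\dagger2}+a^2)$. Each is thus squeezed, with quadrature variances $e^{\pm2T}$ in units of the vacuum variance. In one half of the system the variances are $(1+e^{\pm2T})/2$, and their geometric mean is $\cosh T$. This reduced Gaussian state is unitarily equivalent to a thermal state, whose largest eigenvalue is $2/(1+\cosh T)\le4e^{-T}$.

The largest squared Schmidt coefficient $s^2$ of the $k$-particle state therefore has a limit not exceeding $(4e^{-T})^6$. A sum of $N$ products has Schmidt rank at most $N$, so its squared distance from the state is at least $1-Ns^2$. Distance at most $1/2$ requires $N\ge3/(4s^2)$, which proves Theorem 3.

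In particular, one swarm per particle cannot be accurate in norm in this example. Any bound on $N$ that is uniform in $k$ must be exponential in $T$.

\section{Correspondence between the swarm method and the continuous Coulomb problem}

To prove Theorem 2 we compare $H$ with $\tilde H$. We compare the two exact evolutions, and not individual histories, so the factor $e^{CT}$ does not enter this error. Take
$$
R=k,\qquad P=\big(k/(C_0L^3)\big)^{1/2},
$$
where $C_0\ge1$ is so large that Theorem 1 applies with accuracy $\e/2$. The hypothesis of Theorem 2 ensures that $1\le P\le k/2$.

Replace each $\f_j$ by $\pi\f_j/\|\pi\f_j\|$. This changes $\Psi_0$ by at most $Ck^{-7/2}$. Let $\tilde\Psi(t)$ be the evolution of the new state under $\tilde H$. Put $S_j=(1-\Delta_j)^{1/2}$ and $\K=k^{-1}\sum_jS_j^2\ge1$. We first establish a higher energy bound, of the kind used by Erd\H os and Yau \cite{EY}:
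\begin{equation}
\|\K^2\tilde\Psi(t)\|\le C\quad\hbox{for all }t.
\label{apriori}
\end{equation}

The periodic potential satisfies $|V(x)|\le C/{\rm dist}(x,0)$. Hardy's inequality then gives $\|V(x_i-x_j)\psi\|\le C\|S_i\psi\|$. Replacing the Fourier coefficients of $\psi$ by their moduli, we get the same bound for every potential whose coefficients are at most $|p|^{-2}$ in modulus and vanish at $p=0$. In particular it holds for $V_P$ and for $P^{-2}\Delta V_P$. Also $\|\nabla V_P\|_\infty\le CP^2$.

On the range of $\Pi$ write ${\cal G}=1+\tilde H/k=\K+{\cal U}$. Summing these bounds over the pairs of particles, and using $P^2\le k$, gives
$$
\|{\cal U}\psi\|\le C\|\K^{1/2}\psi\|,\qquad
\|[\K,{\cal U}]\psi\|\le C\frac{P^2}{k}\|\K^{1/2}\psi\|\le C\|\K\psi\| .
$$
The first inequality implies $\|\K\psi\|\le2\|{\cal G}\psi\|+C\|\psi\|$ and $\|{\cal G}\psi\|\le C\|\K\psi\|$. Together with the second it yields
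\begin{align*}
\|\K^2\psi\|&\le2\|\K{\cal G}\psi\|+C\|\K\psi\|\le C\big(\|{\cal G}^2\psi\|+\|{\cal G}\psi\|+\|\psi\|\big),\\
\|{\cal G}^2\psi\|&\le C\|\K{\cal G}\psi\|\le C\|{\cal G}\K\psi\|+C\|\K\psi\|\le C\|\K^2\psi\| .
\end{align*}
The evolution conserves $\|{\cal G}^n\tilde\Psi\|$, and $\|\K^2\tilde\Psi(0)\|\le C$ by the $H^4$ hypothesis. This proves (\ref{apriori}).

Next we estimate the discarded potential $W=V-V_P$. Its Fourier coefficients satisfy $\|\hat W\|_{\ell^2}\le CP^{-1/2}$ and $\|\hat W\|_{\ell^\infty}\le P^{-2}$. With $W_{12}=W(x_1-x_2)$, we claim that
\begin{equation}
\begin{aligned}
\kappa_0&:=\|W_{12}S_1^{-1}S_2^{-1}\|\le CP^{-1/2},\\
\kappa_1&:=\|S_2^{-1}W_{12}S_1^{-1}S_2^{-1}\|\le CP^{-3/2},\\
\kappa_2&:=\|S_1^{-1}S_2^{-1}W_{12}S_1^{-1}S_2^{-1}\|\le CP^{-5/2}.
\end{aligned}
\label{kappa}
\end{equation}
Fix the total momentum $\zeta$ of the two particles, and write $\la\xi\ra=(1+|\xi|^2)^{1/2}$. Then $W_{12}$ is convolution with $\hat W$, and $S_1^{-1}S_2^{-1}$ is multiplication by $g(\xi)=\la\xi\ra^{-1}\la\zeta-\xi\ra^{-1}$. Splitting the sum into the regions near $0$, near $\zeta$ and far from both gives $\|g\|_{\ell^2}^2\le C/\la\zeta\ra$.

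Young's inequality gives $\kappa_0\le\|\hat W\|_{\ell^2}\|g\|_{\ell^2}$, which is the first bound.

For $\kappa_1$, split according to the outgoing momentum of the second particle. Momenta above $P$ contribute at most $\kappa_0/P$. The others contribute at most
$$
\Big(\sum_{|\xi|\le P}\la\xi\ra^{-2}\Big)^{1/2}\|\hat W\|_{\ell^\infty}\|g\|_{\ell^2}\le CP^{-3/2}.
$$

For $\kappa_2$ the kernel is $g(\xi')\hat W(\xi'-\xi)g(\xi)$. If $|\zeta|>P/4$, its norm is at most $\|\hat W\|_{\ell^\infty}\|g\|_{\ell^2}^2\le CP^{-3}$. If $|\zeta|\le P/4$, then on its support one of $|\xi|,|\xi'|$ exceeds $P/2$, and the corresponding value of $g$ is at most $8P^{-2}$. The kernel is nonnegative and at most $8P^{-2}\hat W(\xi'-\xi)(g(\xi)+g(\xi'))$. So its norm is at most $16P^{-2}\kappa_0$. This proves (\ref{kappa}).

Put ${\cal W}=(\lambda/k)\sum_{i<j}q_iq_jW_{ij}$ and expand $\|{\cal W}\psi\|^2$. Two pairs of particles are equal, share one particle, or are disjoint. Operators on different particles commute, so in these three cases
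\begin{align*}
\|W_{12}\psi\|^2&\le\kappa_0^2\|S_1S_2\psi\|^2,\\
|\la W_{12}\psi,W_{13}\psi\ra|&\le\kappa_1^2\|S_1S_2S_3\psi\|^2,\\
|\la W_{12}\psi,W_{34}\psi\ra|&\le\kappa_2^2\|S_1S_2S_3S_4\psi\|^2 .
\end{align*}
For $n\le4$, the sum of $\|S_{j_1}\cdots S_{j_n}\psi\|^2$ over distinct indices is at most $k^n\|\K^2\psi\|^2$. By (\ref{apriori}) and $P^2\le k$,
$$
\|{\cal W}\tilde\Psi\|\le C(\kappa_0+\sqrt k\,\kappa_1+k\kappa_2)\le CkP^{-5/2}.
$$

The remaining part of $(H-\tilde H)\tilde\Psi$ is what the retained interaction sends out of the range of $\Pi$. That interaction has norm at most $CkP$ and changes each momentum by at most $P\le k/2$. So only the component of $\tilde\Psi$ in which some momentum exceeds $k/2$ can contribute. On this component $\K\ge k/4$, and by (\ref{apriori}) its norm is at most $Ck^{-2}$. The contribution is thus at most $CP/k\le CkP^{-5/2}$.

The vector $\tilde\Psi(t)$ is a trigonometric polynomial and belongs to the domain of $H$. Duhamel's formula now gives
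$$
\|e^{-iTH}\Psi_0-\tilde\Psi(T)\|\le C(1+T)kP^{-5/2}\le CL^{19/4}k^{-1/4}.
$$
This is at most $\e/2$ when $k\ge CL^{19}\e^{-4}$ with a sufficiently large constant. Applying Theorem 1 with $M=O(k^3)$ proves Theorem 2.

\section{Conclusion}

We have shown that a collection of $e^{O(1+T)}\e^{-2}$ histories, each with one swarm per particle, reproduces the entangled wave function of a Coulomb system in norm. The exponent does not depend on the number of particles or on the resolution, and its linear growth in $T$ is optimal. At a given resolution the cost is linear in $k$. Without a cutoff, for $T\le A\log k$, the wave function can be computed and sampled in polynomial time with error $O(k^{-1/4}\log^5k)$.

The result has definite limits. It requires coupling of order $1/k$ and bounded energy per particle, so it does not cover electrons in ordinary matter. In the continuous problem we have not obtained accuracy better than about $k^{-1/4}$. The random rules act on Fourier coefficients and are not local diffusions, and we make no claim about quantum electrodynamics. The constants have not been optimized, and the algorithm has not been tested numerically.

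\end{document}
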